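\documentclass[orivec,envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\kneser}[2]{\mathrm{Kneser}^{#1}_{#2}}
\newcommand{\Star}{\mathrm{Star}}
\newcommand{\Center}{\mathrm{Center}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Rank}{\mathrm{Rank}}
\newcommand{\Block}{\mathrm{Block}}
\newcommand{\Owns}{\mathrm{Owns}}
\newcommand{\Fits}{\mathrm{Fits}}
\newcommand{\First}{\mathrm{First}}

\title{Short Proofs of the Kneser-Lov\'asz Principle \\
from the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that, for each fixed~$k$, the Kneser-Lov\'asz tautologies have
Frege proofs of polynomial size. This implies both the polynomial bound
for extended Frege proofs and the quasi-polynomial bound for Frege proofs
due to Aisenberg, Bonet, Buss, Cr\u{a}ciun and Istrate. The proof is also
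simpler. Instead of repeatedly shrinking the Kneser graph, we cut its
ground set into blocks of constant size and read off a single injection
from $n$ pigeons to $n-1$ holes.
\end{abstract}

\section{Introduction}

This paper gives a simple construction of short propositional proofs
for Lov\'asz's theorem on colorings of Kneser graphs. The construction
turns a coloring with too few colors directly into a violation of the
pigeonhole principle.

A Frege system is a sound and implicationally complete propositional
calculus with finitely many axiom schemes and rules. The choice of
system affects proof size, measured in symbols, only
polynomially~\cite{CR}. An extended Frege system may also introduce new
variables as names for formulas. It is unknown whether this can shorten
proofs superpolynomially, and natural candidates for a separation are
scarce~\cite{BBP}.

Istrate and Cr\u{a}ciun~\cite{IC} began the study of the Kneser-Lov\'asz
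tautologies, giving polynomial size Frege proofs for $k=2$ and polynomial
size extended Frege proofs for $k=3$. Aisenberg, Bonet, Buss, Cr\u{a}ciun
and Istrate~\cite{ABBCI} treated every fixed~$k$ by a descent. A counting
argument finds a color class whose members share a node, and deleting that
node and that color leaves a smaller instance. Repeating this step gives
polynomial size extended Frege proofs. A second counting argument finds
linearly many such classes, so that $O(\log n)$ rounds suffice. Expanding
the nested definitions of the successive instances then gives
quasi-polynomial size Frege proofs. Istrate, Bonchi\c{s} and
Cr\u{a}ciun~\cite{IBC} recast the descent as a kernelization and extended
the quasi-polynomial bound to Schrijver's theorem.\footnote{The April 2021
preprint of~\cite{IBC} asserts a polynomial bound, as a corollary of a
result on graphs whose number of vertices exceeds the number of colors by
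a constant. Kneser graphs with $k\ge 2$ are not of this kind, and the
published version states the quasi-polynomial bound.}

Our proof has no descent. From each color class whose members share a node
we set aside one such node, and we cut the remaining nodes into blocks of
size~$k^4$. Disjoint blocks cannot share a color, and every full block
needs at least as many colors as it has nodes. This matches nodes with
colors, up to a small loss in the last block. Since blocks have constant
size, a Frege proof can handle each one by trying all cases. It never
builds a smaller Kneser instance, never counts the members of a color
class, and has no extension variables to eliminate.

The use of star-shaped classes and the estimate behind
Lemma~\ref{lem:block}(b) come from~\cite{ABBCI}. We reprove the estimate
in the form we need; sharper ones can be found in~\cite{KK}. The $k=2$
proof in~\cite{IC} already deals with all star-shaped classes at once,
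through a global count specific to that case. The division into blocks and
the resulting reduction to one instance of the pigeonhole principle are,
as far as we know, new.

We call the elements of $[n]=\{1,\dots,n\}$ {\em nodes}, and write
$\binom Bk$ for the family of $k$-subsets of a set~$B$. The
$(n,k)$-Kneser graph has vertex set $\binom{[n]}k$, and its edges join
disjoint sets. A family of sets is {\em intersecting} if no two of its
members are disjoint.

\begin{definition}
An {\em $m$-coloring} of the $(n,k)$-Kneser graph is a list
$P_1,\dots,P_m$ of intersecting families, the {\em color classes}, whose
union is $\binom{[n]}k$. The members of $P_\ell$ are said to have
color~$\ell$.
\end{definition}

A vertex may have several colors, as it may in the formulas below.
Keeping only its first color gives a proper coloring in the usual sense.

\begin{theorem}[Lov\'asz~\cite{Lovasz}]\label{thm:lovasz}
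If $n\ge 2k\ge 2$ and the $(n,k)$-Kneser graph has an $m$-coloring, then
$m\ge n-2k+2$.
\end{theorem}

\begin{definition}
For $n\ge 2k\ge 2$ put $m=n-2k+1$, and take a variable $p_{S,\ell}$, read
``$S$ has color~$\ell$'', for each $S\in\binom{[n]}k$ and $\ell\in[m]$.
Then $\kneser nk$ is the formula
\[
\bigwedge_{S}\ \bigvee_{\ell} p_{S,\ell}
~\rightarrow~
\bigvee_{S\cap T=\emptyset}\ \bigvee_{\ell}\,
(p_{S,\ell}\wedge p_{T,\ell}).
\]
\end{definition}

\begin{theorem}\label{thm:main}
For every fixed $k\ge1$, the formulas $\kneser nk$ have Frege proofs of
size polynomial in~$n$.
\end{theorem}

Every Frege proof is an extended Frege proof, so Theorem~\ref{thm:main}
contains both upper bounds of~\cite{ABBCI}. We rely on two published
results, which are also the ones used there. One is
Theorem~\ref{thm:lovasz}, needed only for the finitely many graphs with
fewer than $k^4$ nodes. The other is Buss's treatment of counting and the
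pigeonhole principle, stated below as Theorem~\ref{thm:buss}. The degree of
our polynomial grows quickly with~$k$, and we do not address the question,
raised in~\cite{ABBCI}, of what happens when $k$ grows with~$n$.

\section{Mathematical Arguments}\label{sec:math}

Section~\ref{sec:oneblock} bounds the number of colors needed by one
block, and Sect.~\ref{sec:injection} builds the injection. The formula
$\kneser n1$ is the pigeonhole principle itself, so from now on we fix
$k\ge2$ and put
\[
N=k^4.
\]

\begin{definition}
A family of $k$-subsets of $[n]$ is {\em star-shaped} if some node lies in
all of its members. The least such node is its {\em center}. (The empty
family is star-shaped, with center~$1$.)
\end{definition}

\subsection{Colors Needed by One Block}\label{sec:oneblock}

\begin{lemma}\label{lem:block}
Let $B\subseteq[n]$, and let $Q_1,\dots,Q_t$ be intersecting families of
$k$-subsets of~$[n]$ whose union contains $\binom Bk$.
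\begin{enumerate}[\rm(a)]
\item If $|B|<N$, then $t+2k-2\ge|B|$.
\item If $|B|=N$ and no $Q_i$ is star-shaped, then $t\ge|B|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|B|\ge2k$, part~(a) is Theorem~\ref{thm:lovasz}. For $|B|=2k-1$ it
holds because $\binom Bk$ is nonempty, and for smaller $B$ it is trivial.

For (b), fix $i$ and take $A\in Q_i$. For each $a\in A$ choose
$T_a\in Q_i$ with $a\notin T_a$. Any member of $Q_i$ contains some
$a\in A$, and also some $b\in T_a$, necessarily different from~$a$. So it
contains one of at most $k^2$ fixed pairs $\{a,b\}$. A pair lies in at
most $\binom{N-2}{k-2}$ of the $k$-subsets of~$B$. Summing over $i$ gives
$t\,k^2\binom{N-2}{k-2}\ge\binom Nk$, that is,
\[
t~\ge~\frac{N(N-1)}{k^3(k-1)}~=~\frac{k(N-1)}{k-1}~\ge~N .
\]
\qed
\end{proof}

\subsection{From a Coloring to an Injection}\label{sec:injection}

Suppose that $P_1,\dots,P_m$ is a coloring with $m=n-2k+1$. We construct
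an injection from the $n$ nodes to the $n-1$ {\em holes} $1,\dots,n-1$.
The first $m$ holes are the colors. The other $2k-2$ are called
{\em spare}.

A node is {\em free} if it is not the center of any color class. List the
free nodes in increasing order and cut the list into {\em blocks} of $N$
nodes. The last block may have fewer than $N$ nodes, in which case it is
{\em partial}. A block {\em owns} the colors of its $k$-subsets, and the
partial block, if there is one, also owns the spare holes. Three facts
follow.
\begin{enumerate}[(i)]
\item {\em No block owns the color of a star-shaped class.} Every member
of such a class contains its center, which is not free.
\item {\em No hole is owned by two blocks.} Subsets of different blocks
are disjoint and so have no color in common, and at most one block is
partial.
\item {\em Each block $B$ owns at least $|B|$ holes.} Apply
Lemma~\ref{lem:block} to the classes of the colors owned by~$B$. By~(i),
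none of them is star-shaped.
\end{enumerate}
Send each node that is not free to a color whose class has it as center.
Send the nodes of each block to distinct holes owned by that block, as
(iii) allows. A class has at most one center, so by (i) and~(ii) no two
nodes share a hole. This contradicts the pigeonhole principle.

\section{Formalization in Propositional Logic}\label{sec:formal}

We now carry out Sect.~\ref{sec:injection} in a Frege system. A proof is
{\em short} if its size is bounded by a polynomial in~$n$ that depends only
on~$k$. We argue by contradiction from $\neg\kneser nk$, which supplies
\begin{align}
&\textstyle\bigvee_{\ell}p_{S,\ell}
   &&\text{for every $S$,}\label{eq:total}\\
&\neg(p_{S,\ell}\wedge p_{T,\ell})
   &&\text{for disjoint $S,T$ and every $\ell$.}\label{eq:proper}
\end{align}

Two elementary devices are used throughout. The first is {\em proof by
cases}: short proofs of $A_1\vee\dots\vee A_s$ and of every
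$A_i\rightarrow D$ combine into a short proof of~$D$. If such splits are
nested to constant depth, there are still only polynomially many cases.
The second is passing to the {\em first witness}: if
$A_i^*:=A_i\wedge\bigwedge_{j<i}\neg A_j$, then
$\bigvee_iA_i\rightarrow\bigvee_iA_i^*$ and $\neg(A_i^*\wedge A_j^*)$, for
$i\ne j$, have short proofs. We also use the following standard result.

\begin{theorem}[Buss~\cite{Buss}; see also {\cite[Ch.~IX]{CN}}]
\label{thm:buss}
\begin{enumerate}[\rm(a)]
\item There are polynomial size Frege proofs of
\[
\bigwedge_{v\in[n]}\ \bigvee_{h\in[n-1]}q_{v,h}
~\rightarrow~
\bigvee_{v\ne w}\ \bigvee_{h\in[n-1]}(q_{v,h}\wedge q_{w,h}).
\]
\item For $0\le t,i\le n$ there are polynomial size formulas $C_{t,i}$,
saying that exactly $i$ of $x_1,\dots,x_t$ are true, with polynomial size
Frege proofs of $C_{0,0}$, of $\neg C_{0,i}$ for $i>0$, and of
\[
C_{t,i}~\leftrightarrow~
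(C_{t-1,i}\wedge\neg x_t)\vee(C_{t-1,i-1}\wedge x_t)
\]
for $t>0$. Here $C_{t-1,-1}$ is $\bot$.
\end{enumerate}
\end{theorem}

\subsection{Centers and Blocks}

For nodes $v$ and colors $\ell$, define
\begin{align*}
\Star(v,\ell)&~:=~\textstyle\bigwedge_{S\not\ni v}\neg p_{S,\ell},\\
\Center(v,\ell)&~:=~\Star(v,\ell)\wedge
   \textstyle\bigwedge_{u<v}\neg\Star(u,\ell),\\
\Free(v)&~:=~\textstyle\bigwedge_{\ell}\neg\Center(v,\ell).
\end{align*}

Substitute $\Free(t)$ for $x_t$ in the counting formulas, and put
$\Rank(v,i):=\Free(v)\wedge C_{v-1,i-1}$ for $v,i\in[n]$. For
$t=0,\dots,n$ in turn, the recurrence yields a short proof of the
following statement: exactly one $C_{t,r}$ holds, and for that~$r$ the
relation $\Rank$, restricted to nodes in~$[t]$, is a bijection from the
free nodes in~$[t]$ onto~$[r]$. Indeed, passing from $t$ to $t+1$ changes
nothing if $t+1$ is not free, and otherwise increases $r$ by one and adds
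the single pair $(t+1,r+1)$. We use this statement for $t=n$.

Let $\mathcal I_r$ be the partition of $[r]$ into consecutive intervals of
length~$N$, the last possibly shorter. From here on, $B$ and $B'$ range
over the nonempty subsets of $[n]$ with at most $N$ elements. There are at
most $n^N$ of these. Define
\[
\Block(B)~:=~\bigvee_{r\le n}\
\bigvee_{\substack{I\in\mathcal I_r\\ |I|=|B|}}
\Bigl(C_{n,r}\wedge\bigwedge_{v\in B}\ \bigvee_{i\in I}\Rank(v,i)\Bigr).
\]

\begin{lemma}\label{lem:basic}
The following formulas have short proofs.
\begin{enumerate}[\rm(a)]
\item $\Free(v)\rightarrow\bigvee_{B\ni v}\Block(B)$.
\item $\neg(\Block(B)\wedge\Block(B'))$, whenever $B\ne B'$ and either
$B\cap B'\ne\emptyset$ or both $|B|,|B'|<N$.
\item $\Block(B)\wedge p_{S,\ell}\rightarrow\neg\Star(v,\ell)$, for every
$S\in\binom Bk$, every color~$\ell$ and every node~$v$.
\end{enumerate}
\end{lemma}

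\begin{proof}
(a) Split into cases on $r$, on the rank of~$v$, which lies in some
$I\in\mathcal I_r$, and on the node having each rank in~$I$. Since $\Rank$
is a bijection, these $|I|$ nodes are distinct and include~$v$. They form
the required~$B$.

(b) Split into cases on the disjuncts of $\Block(B)$ and $\Block(B')$.
These must have the same~$r$; let $I$ and $I'$ be their intervals. Split
further on the ranks in $I$ of the nodes of~$B$, and the ranks in $I'$ of
the nodes of~$B'$. If $I=I'$, then $|B\cup B'|>|I|$, so two nodes have the
same rank. If $I\ne I'$, then $I$ and $I'$ are disjoint and one of them has
length~$N$. By hypothesis $B$ and $B'$ then share a node, and this node has
two ranks. Either way $\Rank$ is not a bijection.

(c) Assume $\Block(B)$, $p_{S,\ell}$ and $\Star(v,\ell)$. Passing to the
first witness gives $\Center(u,\ell)$ for some~$u$. If $u\in S$, this
contradicts $\Free(u)$, which follows from $\Block(B)$. If $u\notin S$,
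then $\neg p_{S,\ell}$ is a conjunct of $\Star(u,\ell)$.
\qed
\end{proof}

\subsection{Polynomial Size Frege Proofs}

For a hole $h\in[n-1]$, let
\[
\Owns(B,h)~:=~
\begin{cases}
\bigvee_{S\in\binom Bk}p_{S,h}&\text{if $h\le m$,}\\
\top&\text{if $h>m$ and $|B|<N$,}\\
\bot&\text{if $h>m$ and $|B|=N$.}
\end{cases}
\]
For each $B$, order the at most $n^N$ injections $f:B\to[n-1]$
lexicographically, and define
\begin{align*}
\Fits(B,f)&~:=~\textstyle\bigwedge_{v\in B}\Owns(B,f(v)),\\
\First(B,f)&~:=~\Fits(B,f)\wedge\textstyle\bigwedge_{g<f}\neg\Fits(B,g).
\end{align*}

The next lemma is the formal version of fact~(iii). The Frege proof does
not need to reproduce the proof of Lemma~\ref{lem:block}. We use that lemma
only to see that every case of an exhaustive search can be closed.

\begin{lemma}\label{lem:fits}
For every $B$, the formula $\Block(B)\rightarrow\bigvee_f\Fits(B,f)$ has a
short proof from {\rm(\ref{eq:total})} and~{\rm(\ref{eq:proper})}.
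\end{lemma}

\begin{proof}
Assume $\Block(B)$. Using (\ref{eq:total}), split into cases by choosing,
for each $S\in\binom Bk$, a color $c(S)$ such that $p_{S,c(S)}$ holds. For
each such $S$ and each $a\in S$, Lemma~\ref{lem:basic}(c) gives
$\neg\Star(a,c(S))$, that is, $\bigvee_{T\not\ni a}p_{T,c(S)}$. Split
further by choosing a set $T_{S,a}\not\ni a$ with color~$c(S)$. We have
made at most $(k+1)\binom Nk$ choices. This is a constant, so there are
polynomially many cases.

Fix one case. For each $\ell$ in the range of~$c$, let $Q_\ell$ consist of
the sets $S$ with $c(S)=\ell$ together with their sets~$T_{S,a}$. These are
explicit families, and the case assumes $p_{T,\ell}$ for every
$T\in Q_\ell$. If some $Q_\ell$ has two disjoint members, the case
contradicts~(\ref{eq:proper}).

Otherwise the families $Q_\ell$ are intersecting, and their union contains
$\binom Bk$. None is star-shaped, because each node $a$ of $S$ is missing
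from~$T_{S,a}$. By Lemma~\ref{lem:block}, the range of~$c$, together with
the spare holes if $|B|<N$, has at least $|B|$ elements. Let $f$ be an
injection from $B$ into this set. Each conjunct of $\Fits(B,f)$ either is
$\top$ or has an assumption of the case as a disjunct, so $\Fits(B,f)$
follows.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The case $k=1$ is Theorem~\ref{thm:buss}(a). For $k\ge2$, read
$\Center(v,h)$ as $\bot$ when $h>m$, and define the polynomial size
formulas
\[
q_{v,h}~:=~\Center(v,h)\ \vee\
\bigvee_{B\ni v}\ \bigvee_{f:\,f(v)=h}
\bigl(\Block(B)\wedge\First(B,f)\bigr).
\]

We first derive $\bigvee_hq_{v,h}$ for each node~$v$. If $v$ is not free,
some $\Center(v,h)$ holds. If $v$ is free, Lemma~\ref{lem:basic}(a) gives
$\Block(B)$ for some $B\ni v$. Lemma~\ref{lem:fits} and passing to the
first witness give $\First(B,f)$ for some~$f$, and hence $q_{v,f(v)}$.

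Next we refute $q_{v,h}\wedge q_{w,h}$ for $v\ne w$, by cases on the two
disjuncts that hold. Up to symmetry there are three kinds of case.
\begin{enumerate}
\item $\Center(v,h)$ and $\Center(w,h)$ hold. This is impossible, since
first witnesses exclude each other.

\item $\Center(v,h)$ and $\Block(B)\wedge\First(B,f)$ hold, where
$f(w)=h$. Then $h\le m$, and $\Owns(B,h)$ gives $p_{S,h}$ for some
$S\in\binom Bk$. Lemma~\ref{lem:basic}(c) yields $\neg\Star(v,h)$,
contradicting $\Center(v,h)$.

\item $\Block(B)\wedge\First(B,f)$ and $\Block(B')\wedge\First(B',f')$
hold, where $f(v)=f'(w)=h$. If $B=B'$, then $f\ne f'$ because $f$ is
injective, and the two first witnesses exclude each other. If $B\ne B'$,
then by Lemma~\ref{lem:basic}(b) we may assume that $B$ and $B'$ are
disjoint and that one of them has $N$ nodes. Both $\Owns(B,h)$ and
$\Owns(B',h)$ hold. For $h>m$, one of these formulas is~$\bot$. For
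$h\le m$, they give $p_{S,h}\wedge p_{T,h}$ for some $S\subseteq B$ and
$T\subseteq B'$, contradicting~(\ref{eq:proper}).
\end{enumerate}

Thus $\neg\kneser nk$ implies, with a short proof, that the formulas
$q_{v,h}$ falsify the pigeonhole principle. Substituting them into the
proof from Theorem~\ref{thm:buss}(a) gives a short proof that they satisfy
it. Together these form a polynomial size Frege proof of $\kneser nk$.
\qed
\end{proof}

\end{document}
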